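# A short proof of the Li–Rong loop inequality, with optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Rong bounded the volume of a ball in an Alexandrov space in terms of the length and turning angle of a loop through its center. We give a one-page proof. The Voronoi cell of each vertex of a geodesic polygon maps, without decreasing distances, into the union of a wedge and two cylinders in the model space. Adding up their volumes gives a stronger inequality, in which both coefficients are optimal.

## 1. Introduction

Let $X$ be a complete Alexandrov space of dimension $n\ge2$ and curvature $\ge\kappa$. Let $M$ be the simply connected $n$-dimensional space form of curvature $\kappa$. We write $\operatorname{vol}$ for normalized $n$-dimensional Hausdorff outer measure, $B_r(\cdot)$ for the open $r$-neighborhood, and $\sigma_k$ for the volume of the unit $k$-sphere, so that $\sigma_0=2$.

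Let $\operatorname{sn}$ be the solution of $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$. If $\kappa>0$, we set $\operatorname{sn}t=0$ for $t$ beyond the diameter $\pi/\sqrt\kappa$ of $M$. For $r>0$, put $r_0=r$ if $\kappa\le0$ and $r_0=\min\{r,\pi/(2\sqrt\kappa)\}$ if $\kappa>0$. Define

$$
A(r)=\frac{\sigma_{n-2}}{n-1}\operatorname{sn}^{n-1}(r_0),
\qquad
V(r)=\sigma_{n-1}\int_0^r\operatorname{sn}^{n-1}t\,dt .
$$

Thus $V(r)$ is the volume of an $r$-ball in $M$.

A *polygon* $P$ is a cyclic sequence of nontrivial shortest paths $[p_1p_2],\dots,[p_mp_1]$, with $m\ge2$. Let $\pi-\theta_i$ be the angle between the two edges at $p_i$, and put

$$
L(P)=\sum_i|p_ip_{i+1}|,\qquad \tau(P)=\sum_i\theta_i .
$$

A single point also counts as a polygon, with $L=0$ and $\tau=2\pi$.

Let $\gamma:[0,1]\to X$ be a loop, of length $L(\gamma)$. Given a partition of $[0,1]$, we inscribe a polygon in $\gamma$ by joining the corresponding points with shortest paths, merging consecutive vertices that coincide. Following [LR], the *turning angle* $\Theta(\gamma)$ is the upper limit of $\tau(P)$ over inscribed polygons as the mesh of the partition tends to zero.

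### Known results

Cheeger [C] bounded the length of a closed geodesic in a closed Riemannian manifold from below, in terms of volume, diameter and a lower curvature bound. Heintze and Karcher [HK] proved sharp volume estimates for tubes in Riemannian manifolds. For Alexandrov spaces, Burago, Gromov and Perelman [BGP, Lemma 8.6] obtained an estimate for polygons that depends on the number of vertices.

The best result known to me for general loops is the main theorem of Li and Rong.

**Theorem** ([LR, Theorem 1.1 and Theorem A]). *If $\gamma$ is a loop at $p$ contained in $B_r(p)$, then*

$$
\operatorname{vol}B_r(p)\le A(r)L(\gamma)+\sigma_{n-2}\,\Theta(\gamma)\int_0^r\operatorname{sn}^{n-1}t\,dt, \tag{1}
$$

*and consequently*

$$
L(\gamma)+(n-1)\,r\,\Theta(\gamma)\ge\frac{(n-1)\operatorname{vol}B_r(p)}{\sigma_{n-2}\operatorname{sn}^{n-1}(r_0)} . \tag{2}
$$

Their proof, the only one I know of, subdivides a polygon into edges shorter than $\eta$ and assigns each point to a nearest vertex. It then needs three lemmas:

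- a two-sided angle estimate with an error of order $\eta^{3/2}$ (their Lemma 1.3);
- a formula for Hausdorff measure in cones over Alexandrov spaces (their Lemma 1.4, proved in an appendix);
- a Riemann-sum estimate over thin annuli, which applies that formula to both $X$ and its spaces of directions (their Lemma 1.2).

Finally, the accumulated error is shown to vanish as $\eta\to0$.

### What is new

We give a proof that needs none of these three lemmas and has no error terms. Its only volume computation takes place in $M$. It also proves more.

**Theorem 1.** *For every loop $\gamma$ in $X$ and every $r>0$,*

$$
\operatorname{vol}B_r(\gamma)\le A(r)\,L(\gamma)+\frac{V(r)}{2\pi}\,\Theta(\gamma). \tag{3}
$$

*For each $n$, $\kappa$ and $r$, neither coefficient can be decreased.*

Inequality (3) implies (1), because $B_r(p)\subset B_r(\gamma)$ and

$$
\sigma_{n-1}=\sigma_{n-2}\int_0^\pi\sin^{n-2}t\,dt\le\pi\sigma_{n-2}.
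$$

Then (2) follows from $\int_0^r\operatorname{sn}^{n-1}t\,dt\le r\operatorname{sn}^{n-1}(r_0)$. The same bounds hold for closed balls, since $A$ and $V$ are continuous.

The coefficient of $\Theta$ in (3) is smaller than that in (1) by the factor $2\pi\sigma_{n-2}/\sigma_{n-1}$. This factor is $2$ for $n=2$, is $\pi$ for $n=3$, and is asymptotic to $\sqrt{2\pi n}$.

The ingredients are classical, and the contribution is their combination. The nearest-vertex decomposition is the one in [LR]. The map in Lemma 2 comes from the standard proof of Bishop's inequality for Alexandrov spaces ([BGP, §10], [BBI, §10.6]); we reprove what we need. The idea of comparing a set $\{x:|xp|\le|xq|\}$ with a model half-space by Toponogov's theorem is taken from the Riemannian work of Grove and Petersen [GP]. For smooth closed curves in Riemannian manifolds, (3) can also be obtained from the Jacobian estimate in [HK].

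The separate result of [LR] on rough volume, their Theorem C, plays no part in (1) or (2) and is not treated here.

### Background used

We use three basic facts. For the first two, see [BGP] or [BBI, Chapter 10].

**(a) Hinge comparison.** Any two points of $X$ are joined by a shortest path, and $\operatorname{diam}X\le\operatorname{diam}M$. For shortest paths $[px]$ and $[py]$, the distance $|xy|$ is at most the distance between the endpoints of a hinge in $M$ with the same side lengths and the same angle. The latter distance is a nondecreasing function of the angle.

**(b) Directions.** The space of directions $\Sigma_p$, with the angle metric, is a compact Alexandrov space of dimension $n-1$ and curvature $\ge1$. For $n=2$, it is an interval of length at most $\pi$ or a circle of length at most $2\pi$.

**(c) Noncontracting maps.** Call a map $f$ *noncontracting* if $|f(x)f(y)|\ge|xy|$ for all $x,y$. For such a map, $\operatorname{vol}E\le\operatorname{vol}f(E)$ for every set $E$, because $f^{-1}$ is $1$-Lipschitz on $f(E)$. No continuity or measurability of $f$ is required.

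## 2. The proof

Fix a point $o\in M$.

**Lemma 2.** *Let $p\in X$. To each shortest path $[px]$ one can assign a shortest path $[o\bar x]$ in $M$ so that, for any two such paths,*

$$
|o\bar x|=|px|,\qquad \angle\bar xo\bar y\ge\angle xpy,\qquad |\bar x\bar y|\ge|xy| .
$$

*In particular, choosing one path $[px]$ for each $x\ne p$ and putting $\bar p=o$ gives a noncontracting map $X\to M$.*

*Proof.* We use induction on $n$, for all $\kappa$ at once. First, there is a noncontracting map $\varphi$ from $\Sigma_p$ to the unit sphere $S^{n-1}\subset T_oM$. For $n=2$, embed the interval or stretch the circle in (b). For $n>2$, apply the induction hypothesis to $\Sigma_p$, whose model space is $S^{n-1}$.

If $[px]$ has direction $\xi$, let $[o\bar x]$ be the geodesic of length $|px|$ in direction $\varphi(\xi)$. The first two properties hold by construction, and the third follows from them by (a). ∎

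The next lemma concerns only the model space.

**Lemma 3.** *Let $[oa]$ and $[ob]$ be nontrivial shortest paths in $M$ that form an angle $\alpha$. Then the set*

$$
C=\{y\in B_r(o):\ |yo|\le|ya|,\ |yo|\le|yb|\}
$$

*satisfies*

$$
\operatorname{vol}C\le A(r)\,\frac{|oa|+|ob|}{2}+V(r)\,\frac{\pi-\alpha}{2\pi}.
$$

*Proof.* Discard $o$ and, if $\kappa>0$, its antipode. The points $y\in B_r(o)$ for which both $\angle yoa$ and $\angle yob$ are at least $\pi/2$ form a wedge of dihedral angle $\pi-\alpha$. Its volume is $V(r)(\pi-\alpha)/(2\pi)$.

Now let $y\in C$ satisfy $\angle yoa<\pi/2$. Then $y$ lies between the hyperplanes perpendicular to $[oa]$ at $o$ and at its midpoint. Use cylindrical (Fermi) coordinates about the complete geodesic extending $[oa]$: let $\rho$ be the distance to this axis, and let $s$ be the position of the foot of the perpendicular, measured from $o$ toward $a$. Then $y$ lies in the cylinder

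$$
0\le s\le\tfrac12|oa|,\qquad \rho\le r_0 .
$$

(For $\kappa\le0$ this is immediate, since $\rho\le|yo|<r$. For $\kappa>0$, rescale to $\kappa=1$. The cosine of the distance from $y$ to the axis point at position $t$ is $\cos\rho\cos(s-t)$. The acute angle gives $\cos\rho\sin s>0$, so $\rho<\pi/2$ and we may take $0<s<\pi$. Then $|yo|\le|ya|$ gives $s\le\bigl|s-|oa|\bigr|$, that is, $s\le|oa|/2$.)

In these coordinates the metric of $M$ is $(\operatorname{sn}'\rho)^2ds^2+d\rho^2+\operatorname{sn}^2\!\rho\;g_{S^{n-2}}$. The cylinder therefore has volume

$$
\frac{|oa|}{2}\,\sigma_{n-2}\int_0^{r_0}\operatorname{sn}'\rho\,\operatorname{sn}^{n-2}\rho\,d\rho=\frac{|oa|}{2}\,A(r).
$$

Likewise, the points of $C$ with $\angle yob<\pi/2$ lie in a cylinder of volume $A(r)|ob|/2$. The wedge and the two cylinders cover $C$. ∎

**Proof of Theorem 1.** We first show that every polygon $P$, with vertices $p_i$, satisfies

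$$
\operatorname{vol}\bigcup_iB_r(p_i)\le A(r)L(P)+\frac{V(r)}{2\pi}\,\tau(P). \tag{4}
$$

For a one-point polygon this says $\operatorname{vol}B_r(p_1)\le V(r)$, which follows from Lemma 2 and (c). For any other polygon, put

$$
C_i=\{x\in B_r(p_i):\ |xp_i|\le|xp_{i-1}|,\ |xp_i|\le|xp_{i+1}|\}.
$$

These sets cover $\bigcup_iB_r(p_i)$, as one sees by taking a vertex nearest to $x$.

Apply Lemma 2 at $p_i$. The edges $[p_ip_{i-1}]$ and $[p_ip_{i+1}]$ go to paths $[oa]$ and $[ob]$ of the same lengths, which form an angle $\alpha\ge\pi-\theta_i$. For $x\in C_i$,

$$
|\bar xo|=|xp_i|\le|xp_{i-1}|\le|\bar xa|,
$$

and similarly $|\bar xo|\le|\bar xb|$. So the noncontracting map $x\mapsto\bar x$ sends $C_i$ into the set $C$ of Lemma 3. By (c),

$$
\operatorname{vol}C_i\le A(r)\,\frac{|p_{i-1}p_i|+|p_ip_{i+1}|}{2}+V(r)\,\frac{\theta_i}{2\pi}.
$$

Summing over $i$ gives (4).

Now choose polygons $P_k$ inscribed in $\gamma$, with mesh tending to zero and $\tau(P_k)\to\Theta(\gamma)$. They satisfy $L(P_k)\le L(\gamma)$. Let $U_k$ be the open $r$-neighborhood of the vertex set of $P_k$. Each point of $B_r(\gamma)$ lies in $U_k$ for all large $k$, so Fatou's lemma gives $\operatorname{vol}B_r(\gamma)\le\liminf_k\operatorname{vol}U_k$. Together with (4), this proves (3).

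It remains to check that the coefficients are optimal.

- *The coefficient of $\Theta$.* A constant loop in $M$ has $L=0$ and $\Theta=2\pi$, and gives equality in (3). Round circles shrinking to a point give equality in the limit, so optimality does not depend on the convention for constant loops.
- *The coefficient of $L$.* If $\kappa>0$, let $\gamma$ be a great circle in $X=M$. If $\kappa\le0$, let $X$ be the quotient of $M$ by the group generated by a translation along a geodesic, and let $\gamma$ be the closed geodesic covered by that axis. In both cases $\Theta(\gamma)=0$, and the cylinder computation in Lemma 3 gives $\operatorname{vol}B_r(\gamma)=A(r)L(\gamma)$. ∎

**Remark.** For the Li–Rong inequalities (1) and (2), Fatou's lemma is not needed. The base point $p$ is a vertex of every inscribed polygon, so (4) bounds $\operatorname{vol}B_r(p)$ directly. This also shows that (1) and (2) remain true when $\Theta(\gamma)$ is replaced by the infimum of $\tau(P)$ over all inscribed polygons, however coarse and however their edges are chosen.
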